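\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\it\bfseries #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bmo}{\boldsymbol m}

\begin{document}

\title{Optimal decay rates of the over-damped compressible Euler equations in $\mathbb R^n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small perturbations of a constant state for the compressible Euler equations in $\mathbb R^n$ with the growing friction $-\mu(1+t)^{-\lambda}\rho\bu$, where $\mu>0$ and $\lambda\in[-1,0)$. Ji and Mei found the optimal decay rates, which for the density in $L^2$ are $(1+t)^{-\frac{1+\lambda}{4}n}$ if $\lambda>-1$ and $|\ln(e+t)|^{-\frac n4}$ if $\lambda=-1$. We give a short proof of their theorems, including the derivative estimates, the $L^q$ estimates and the lower bounds. The argument is the same for all $n\ge1$ and all $\lambda\in[-1,0)$. It consists of one energy inequality, in the Sobolev norm scaled to the diffusion length, and a maximum principle for an over-damped oscillator. Neither the Green matrix nor a Littlewood--Paley decomposition is used.
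\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and earlier work}

The motion of an isentropic gas subject to a time-dependent friction is governed by
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p(\rho)=-b(t)\rho\bu,\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),
\end{cases}
\qquad b(t)=\frac{\mu}{(1+t)^\lambda},
\end{equation}
for $x\in\mathbb R^n$. Here $\rho$ is the density, $\bu$ is the velocity, $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $\mu>0$. We treat the over-damping range $\lambda\in[-1,0)$, with data close to $(1,\boldsymbol 0)$.

For $\lambda=0$, small smooth solutions are global and behave diffusively; see Hsiao--Liu \cite{HL}, Sideris--Thomases--Wang \cite{STW} and Tan--Wang \cite{TW}. For $\lambda>0$, Hou--Yin \cite{HY} studied global existence and blow-up in several dimensions, and Ji--Mei \cite{JM1} found the optimal rates when $\lambda<1$. The underlying linear theory is due to Wirth \cite{W}.

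For $\lambda\in[-1,0)$, the rates were obtained by Ji--Mei \cite{JM2} in three stages. A zone-by-zone analysis of the Green matrix gives the derivative and $L^q$ estimates for $n\ge2$ and $\lambda>-\frac n{n+2}$. An iteration of weighted estimates for two nonlinear wave equations, coupled with the Green matrix, gives the $L^2$ rates of the solution itself for all $\lambda>-1$. A second iteration, with logarithmic weights, handles $\lambda=-1$ when $n\ge7$.

More recently, Crin-Barat--Pan--Shou--Zhu \cite{CPSZ} constructed global solutions in critical Besov spaces, and Crin-Barat--Shou--Zhu \cite{CSZ} treated general partially dissipative systems with time-dependent relaxation. The latter is the closest work to ours. Its Theorem 2 gives upper decay bounds for up to $\frac n2$ derivatives of the solution, and the improved rate for up to $\frac n2-1$ derivatives of the damped component. It includes $\lambda=-1$ without the condition $n\ge7$, and its assumptions on the data are weaker than ours. The method is a Littlewood--Paley analysis in hybrid Besov spaces with a moving frequency threshold.

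Our aim is an elementary proof of all the nonlinear results of \cite{JM2} at once.

\subsection{Symmetric form and notations}

As in \cite{STW,JM2}, put $\varpi=\frac{\gamma-1}2$ and $v=(\rho^\varpi-1)/\varpi$. While $1+\varpi v>0$, the system \eqref{euler} is equivalent to the following symmetric system for $U=(v,\bu)$:
\begin{equation}\label{sym}
\begin{cases}
\partial_tv+\nabla\cdot\bu=Q_1:=-\bu\cdot\nabla v-\varpi v\nabla\cdot\bu,\\
\partial_t\bu+\nabla v+b\bu=Q_2:=-(\bu\cdot\nabla)\bu-\varpi v\nabla v,\\
U|_{t=0}=U_0=(v_0,\bu_0).
\end{cases}
\end{equation}

{\bf Notations.} The $L^2$ norm is $\|\cdot\|$, the array of all derivatives of order $k$ is $\nabla^kf$, and $\|f\|_{H^N}^2=\sum_{k\le N}\|\nabla^kf\|^2$. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ for $f\lesssim g\lesssim f$. Unless stated otherwise, constants depend only on $n,N,\gamma,\mu,\lambda$ and the exponents in the estimate. The rates are expressed through
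\[
\Gamma(t):=\begin{cases}(1+t)^{-\frac{1+\lambda}2},&\lambda\in(-1,0),\\ |\ln(e+t)|^{-\frac12},&\lambda=-1.\end{cases}
\]

Besides Sobolev embedding, we quote only the following textbook facts; see \cite{K}, \cite[Chapter 2]{M} and \cite[Chapters 13 and 16]{T}.

\begin{itemize}
\item[(i)] {\it Local existence.} If $U_0\in H^N$ and $N>\frac n2+1$, then \eqref{sym} has a unique maximal solution in $C([0,T^*);H^N)\cap C^1([0,T^*);H^{N-1})$. If its $H^N$ norm stays bounded, then $T^*=\infty$.

\item[(ii)] {\it Moser's inequalities.} For $0\le j\le k$,
\begin{equation}\label{moser}
\big\|\,|\nabla^jf|\,|\nabla^{k-j}g|\,\big\|\lesssim\|f\|_{L^\infty}\|\nabla^kg\|+\|g\|_{L^\infty}\|\nabla^kf\|.
\end{equation}
If $\Phi$ is smooth on $[-c,c]$, $\Phi(0)=0$ and $|f|\le c$, then $\|\nabla^k\Phi(f)\|\le C_{\Phi,c,k}\|\nabla^kf\|$.
\end{itemize}

\subsection{Main results}

\begin{theorem}[$L^2$ decay estimates]\label{th1}
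Let $n\ge1$, $N\ge[\frac n2]+2$ and $\lambda\in[-1,0)$. There is $\varepsilon_0>0$ such that, if
$\varepsilon:=\|U_0\|_{L^1}+\|U_0\|_{H^N}\le\varepsilon_0$,
then \eqref{sym} has a unique global solution $U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1})$, and
\begin{align}
\|\nabla^k(v,\bu)(t)\|&\lesssim\varepsilon\,\Gamma(t)^{\frac n2+k},&&0\le k\le N,\label{main-v}\\
\|\nabla^k\bu(t)\|&\lesssim\varepsilon\,(1+t)^\lambda\,\Gamma(t)^{\frac n2+k+1},&&0\le k\le N-1.\label{main-u}
\end{align}
\end{theorem}

\begin{theorem}[$L^q$ decay estimates and their optimality]\label{th2}
Let $U$ be the solution in Theorem \ref{th1}, let $q\in[2,\infty]$, and let $\alpha$ be a multi-index with $|\alpha|\le N$. Then
\begin{align}
\|\partial_x^\alpha v(t)\|_{L^q}&\lesssim\varepsilon\,\Gamma(t)^{n(1-\frac1q)+|\alpha|}&&\text{if }H^{N-|\alpha|}\subset L^q,\label{Lq-v}\\
\|\partial_x^\alpha\bu(t)\|_{L^q}&\lesssim\varepsilon\,(1+t)^\lambda\,\Gamma(t)^{n(1-\frac1q)+|\alpha|+1}&&\text{if }H^{N-1-|\alpha|}\subset L^q.\label{Lq-u}
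\end{align}
If $M:=\int(\rho_0-1)\,dx\ne0$, there are $c,t_0>0$, which may depend on the data, such that for $t\ge t_0$,
\begin{equation}\label{lower}
\|\partial_x^\alpha v(t)\|_{L^q}\ge c\,\Gamma(t)^{n(1-\frac1q)+|\alpha|},\qquad
\|\partial_x^\alpha\bu(t)\|_{L^q}\ge c\,(1+t)^\lambda\,\Gamma(t)^{n(1-\frac1q)+|\alpha|+1}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Both theorems hold for the Euler system \eqref{euler}, with $\rho-1$ in place of $v$ in the hypotheses and in the conclusions.
\end{corollary}

\begin{remark}
These statements contain the four main theorems of \cite{JM2}, which we number as in the arXiv version. Theorem 1.1 there follows from \eqref{main-v}--\eqref{main-u} with $N=[\frac n2]+3$. Theorem 1.2 follows from \eqref{Lq-v}--\eqref{Lq-u}, since $H^{N-1}\subset L^q$ for every $q\in[2,\infty]$. Theorems 1.3 and 1.4 are the case $k=0$ of \eqref{main-v}--\eqref{main-u}. In each case optimality follows from \eqref{lower}. The restrictions $\lambda>-\frac n{n+2}$ and $n\ge7$ are not needed.
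\end{remark}

\begin{remark}
The proof rests on two points.

(i) Every cubic term of the energy identity contains a factor $\bu$. It can therefore be shared between the strong dissipation $b\|\bu\|^2$ and the weak dissipation $b^{-1}\|\nabla v\|^2$, however large $b$ is. This remains true when each derivative is weighted by the diffusion length, so one inequality gives global existence and the gain from every derivative.

(ii) In the conservative variables, each low Fourier mode of the density is an over-damped oscillator. A maximum principle bounds it by its data and by the supremum of a quadratic forcing. No time integral of the nonlinearity has to converge, so no decay rate has to be assumed in advance. This is why low dimensions and $\lambda=-1$ need no separate treatment.
\end{remark}

\begin{remark}
The individual tools have well-known sources. The cross term in the energy goes back to Shizuta--Kawashima \cite{SK}, and energy estimates uniform in a large constant friction appear in Coulombel--Goudon \cite{CG}. Time weights that increase with the order of the derivative are classical; see Kawashima--Yong \cite{KY} and Crin-Barat--Shou--Zuazua \cite{CSZu}. Fourier splitting, and lower bounds read off from small frequencies, are due to Schonbek \cite{S1,S2}. The change of unknown in Lemma \ref{le-osc} is the one that makes over-damped Frenkel--Kontorova chains monotone, as in Baesens--MacKay \cite{BM} and Forcadel--Imbert--Monneau \cite{FIM}. Our contribution is the way they are combined.
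\end{remark}

Section 2 contains the energy inequality and global existence. In Section 3 we bound the low frequencies and deduce \eqref{main-v}. Section 4 treats the velocity, the $L^q$ norms and the lower bounds.

\section{Time-weighted energy method}

\subsection{Norms at the diffusion scale}

The coefficient $b$ is increasing, with $b\ge\mu$ and $0\le b'\le b$. For a parameter $\eta\in(0,1]$, define
\[
R(t):=\Big(1+\eta\int_0^t\frac{ds}{b(s)}\Big)^{\frac12},\qquad\text{so that}\quad R\ge1,\quad (R^2)'=\frac\eta b.
\]
We fix $\eta$ in Proposition \ref{pr-decay}. Until then, all constants are independent of $\eta$. Set
\[
\langle f,g\rangle_\ell:=\sum_{k=0}^\ell R^{2k}\int\nabla^kf\cdot\nabla^kg,\qquad\|f\|_\ell:=\langle f,f\rangle_\ell^{1/2}.
\]
Since $\|f(R\,\cdot)\|_{H^\ell}=R^{-n/2}\|f\|_\ell$, Sobolev embedding applied to $f(R\,\cdot)$ gives
\begin{equation}\label{sob}
\|\nabla^kf\|_{L^q}\lesssim R^{-k-n(\frac12-\frac1q)}\|f\|_\ell\qquad\text{if }H^{\ell-k}\subset L^q.
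\end{equation}
In particular, $\|f\|_{L^\infty}+R\|\nabla f\|_{L^\infty}\lesssim\|f\|_N$.

For a solution of \eqref{sym}, we write
\[
X:=\|U\|_N,\qquad A:=\|\bu\|_N,\qquad Y:=\|\nabla U\|_{N-1},\qquad D:=bA^2+\frac{Y^2}b.
\]
Directly from the definitions,
\begin{equation}\label{basic}
X^2=\|U\|^2+R^2Y^2,\qquad A\le X,\qquad\|\nabla\bu\|_{N-1}\le\min\{A,Y\},\qquad2AY\le D.
\end{equation}
Let $Q=(Q_1,Q_2)$. By \eqref{moser}, $\|\nabla^kQ\|\lesssim\|U\|_{L^\infty}\|\nabla^{k+1}U\|$ for $k\le N-1$. Hence
\begin{equation}\label{Q}
\|Q\|_{N-1}\lesssim XY.
\end{equation}

\subsection{The energy inequality}

\begin{lemma}\label{le-energy}
There are $\kappa,\delta\in(0,1]$ with the following property. If $\eta\le\frac\kappa{8N}$ and $X\le\delta$ on $[0,T]$, then the functional
$E:=X^2+\kappa b^{-1}\langle\bu,\nabla v\rangle_{N-1}$
satisfies, on $[0,T]$,
\begin{equation}\label{energy}
\tfrac12X^2\le E\le\tfrac32X^2,\qquad E'+\tfrac\kappa4D\le0.
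\end{equation}
\end{lemma}

\begin{pf}
{\it Step 1: dissipation of $\bu$.} Let $\partial$ be a spatial derivative of order $k\le N$. Apply it to \eqref{sym}, multiply by $\partial U$ and integrate by parts. This gives
\begin{equation}\label{identity}
\frac12\frac d{dt}\|\partial U\|^2+b\|\partial\bu\|^2
=\int\Big(\frac12(\nabla\cdot\bu)|\partial U|^2+\varpi\,\partial v\,\nabla v\cdot\partial\bu-G_1\,\partial v-G_2\cdot\partial\bu\Big),
\end{equation}
where
\[
G_1=[\partial,\bu]\cdot\nabla v+\varpi[\partial,v]\nabla\cdot\bu,\qquad
G_2=([\partial,\bu]\cdot\nabla)\bu+\varpi[\partial,v]\nabla v.
\]
For $k=N$, the identity holds in time-integrated form by the usual Friedrichs mollification, and we read the differential inequalities below in that sense.

We claim that $R^{2k}$ times the right side of \eqref{identity} is $O(XAY)$. If $k=0$, the commutators vanish. After one integration by parts in the first term, the right side is bounded by $C\|U\|_{L^\infty}\|\bu\|\|\nabla U\|\lesssim XAY$.

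If $k\ge1$, we apply \eqref{moser} at order $k-1$ to first derivatives and obtain
\begin{align*}
\|G_1\|&\lesssim\|\nabla\bu\|_{L^\infty}\|\nabla^kv\|+\|\nabla v\|_{L^\infty}\|\nabla^k\bu\|,\\
\|G_2\|&\lesssim\|\nabla\bu\|_{L^\infty}\|\nabla^k\bu\|+\|\nabla v\|_{L^\infty}\|\nabla^kv\|.
\end{align*}
Thus the right side of \eqref{identity} is bounded by a multiple of
\[
\|\nabla\bu\|_{L^\infty}\|\nabla^kU\|^2+\|\nabla v\|_{L^\infty}\|\nabla^k\bu\|\|\nabla^kv\|.
\]
The claim follows from
\[
\|\nabla\bu\|_{L^\infty}\lesssim\frac AR,\quad\|\nabla v\|_{L^\infty}\lesssim\frac XR,\quad R^k\|\nabla^k\bu\|\le A,\quad R^k\|\nabla^kU\|\le\min\{X,RY\}.
\]
Summing \eqref{identity} with the weights $R^{2k}$, and using $(R^{2k})'=k\eta b^{-1}R^{2k-2}$, we get
\begin{equation}\label{step1}
(X^2)'+2bA^2\le N\eta\frac{Y^2}b+CXD.
\end{equation}

{\it Step 2: dissipation of $\nabla v$.} Let $J=\langle\bu,\nabla v\rangle_{N-1}$, so that $|J|\le AY$. The derivatives of the weights contribute at most $N\mu^{-1}AY$ to $J'$. The rest of $J'$ is
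\begin{align*}
\langle\partial_t\bu,\nabla v\rangle_{N-1}-\langle\nabla\cdot\bu,\partial_tv\rangle_{N-1}
={}&-\|\nabla v\|_{N-1}^2-bJ+\|\nabla\cdot\bu\|_{N-1}^2\\
&+\langle Q_2,\nabla v\rangle_{N-1}-\langle\nabla\cdot\bu,Q_1\rangle_{N-1}.
\end{align*}
Here $\|\nabla v\|_{N-1}^2=Y^2-\|\nabla\bu\|_{N-1}^2$, and $\|\nabla\bu\|_{N-1}^2\le AY$ by \eqref{basic}. Using \eqref{Q} and $b\ge\mu$, we find
\[
J'\le-Y^2+CbAY+CXY^2.
\]
Since $|b'|/b^2\le1/\mu$, Young's inequality gives, for $\delta$ small,
\begin{equation}\label{step2}
\Big(\frac Jb\Big)'\le-(1-CX)\frac{Y^2}b+CAY\le-\frac{Y^2}{2b}+C_1bA^2.
\end{equation}

{\it Step 3: combination.} Take $\kappa=\min\{1,\mu/2,1/C_1\}$. Then $\kappa|J|/b\le\frac12AY\le\frac12X^2$, which is the first part of \eqref{energy}. Adding $\kappa$ times \eqref{step2} to \eqref{step1} gives
\[
E'\le-bA^2-\Big(\frac\kappa2-N\eta\Big)\frac{Y^2}b+CXD\le-\Big(\frac{3\kappa}8-C\delta\Big)D.
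\]
It remains to reduce $\delta$ so that $C\delta\le\kappa/8$.
\end{pf}

From now on, $\eta\le\frac\kappa{8N}$ and $\varepsilon\le\varepsilon_0<\delta/2$. As long as $X\le\delta$, \eqref{energy} gives $X^2\le3X(0)^2\le3\varepsilon^2<\delta^2$. By continuity, this bound holds on all of $[0,T^*)$. Therefore $T^*=\infty$, \eqref{energy} holds for all $t\ge0$, and
\begin{equation}\label{bounded}
\|U(t)\|_{H^N}\le X(t)\le2\varepsilon.
\end{equation}
We also take $\varepsilon_0$ so small that $\varpi|v|\le\frac12$. Then $\rho=(1+\varpi v)^{1/\varpi}$ and $\bu$ solve \eqref{euler}.

\section{Closure through Fourier splitting}

\subsection{A maximum principle for low frequencies}

Throughout the rest of the paper, $a:=\mu/2$.

\begin{lemma}\label{le-osc}
Let $|\xi|\le a$, let $f:[0,\infty)\to\mathbb C$ be bounded and continuous, and let $y$ solve
\begin{equation}\label{osc}
y''+b(t)y'=|\xi|^2(f-y).
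\end{equation}
Then $|y(t)|\le\max\{|y(0)|+a^{-1}|y'(0)|,\ \sup|f|\}$ for all $t\ge0$.
\end{lemma}

\begin{pf}
With $w=y+y'/a$, the equation becomes
\[
y'=a(w-y),\qquad w'=(b-a)\big((1-\theta)y+\theta f-w\big),\qquad\theta:=\frac{|\xi|^2}{a(b-a)}.
\]
Since $b-a\ge a$, we have $\theta\in[0,1]$. By variation of constants, a solution of $z'=c(t)(h-z)$ with $c>0$ is at time $t$ an average of $z(0)$, with positive weight, and of the values of $h$ on $[0,t]$.

Let $L>\max\{|y(0)|,|w(0)|,\sup|f|\}$, and suppose that $\max\{|y|,|w|\}$ first reaches $L$ at time $t$. On $[0,t]$, both $w$ and $(1-\theta)y+\theta f$ have modulus at most $L$. The averaging property then gives $|y(t)|<L$ and $|w(t)|<L$, a contradiction.
\end{pf}

We apply this lemma in the conservative variables $\sigma:=\rho-1$ and $\bmo:=\rho\bu$. As $p'(1)=1$, the system \eqref{euler} reads
\[
\partial_t\sigma+\nabla\cdot\bmo=0,\qquad\partial_t\bmo+b\bmo+\nabla\sigma=-\nabla\cdot F,
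\]
with $F:=\rho\bu\otimes\bu+(p(\rho)-p(1)-\sigma)\,\mathrm{Id}$. By Taylor's formula,
\begin{equation}\label{quad}
|\sigma|\approx|v|,\qquad\|\sigma-v\|_{L^1}+\|F\|_{L^1}\lesssim\|U\|^2.
\end{equation}
Eliminating $\bmo$, we see that \eqref{osc} holds with
\begin{equation}\label{ydef}
y=\hat\sigma(t,\xi),\qquad y'=-i\xi\cdot\hat\bmo(t,\xi),\qquad f=-\frac{\xi^{\mathrm T}\hat F(t,\xi)\,\xi}{|\xi|^2}.
\end{equation}
This is a linear ordinary differential equation in $L^2(\{|\xi|\le a\})$ with $F\in C([0,\infty);L^1)$, so it may be solved separately for each $\xi\ne0$. Pointwise statements about Fourier transforms refer to the representatives obtained in this way.

We have $|y(0)|\le\|\sigma(0)\|_{L^1}\lesssim\varepsilon$ and $|y'(0)|\le|\xi|\|\bmo(0)\|_{L^1}\lesssim\varepsilon|\xi|$. Moreover, $|f|\lesssim\|U\|^2\lesssim\varepsilon^2$ by \eqref{quad} and \eqref{bounded}. Lemma \ref{le-osc} and \eqref{quad} therefore give
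\begin{equation}\label{low}
|\hat\sigma(t,\xi)|+|\hat v(t,\xi)|\lesssim\varepsilon,\qquad t\ge0,\quad0<|\xi|\le a.
\end{equation}

\subsection{Decay of the weighted energy}

\begin{proposition}\label{pr-decay}
For a suitable $\eta$, depending only on $n,N,\gamma,\mu,\lambda$, we have
\begin{equation}\label{Xdecay}
X(t)\lesssim\varepsilon R(t)^{-\frac n2},\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{pf}
Split Plancherel's integral at $|\xi|=a/R$. By \eqref{low},
\[
\|v\|^2\lesssim\varepsilon^2R^{-n}+R^2\|\nabla v\|^2.
\]
Together with \eqref{basic} and $b\ge\mu$, this yields
\[
E\lesssim\varepsilon^2R^{-n}+A^2+R^2Y^2,\qquad\text{and so}\qquad E\le C_2\big(\varepsilon^2R^{-n}+bR^2D\big),
\]
with $C_2$ independent of $\eta$. Hence, by \eqref{energy},
\[
(R^{n+2}E)'=R^{n+2}E'+\frac{n+2}2\,\frac\eta b\,R^nE
\le\Big(\frac{n+2}2C_2\eta-\frac\kappa4\Big)R^{n+2}D+\frac{n+2}2C_2\varepsilon^2(R^2)'.
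\]
Fix $\eta=\min\{\frac\kappa{8N},\frac\kappa{2(n+2)C_2}\}$. The first term on the right is then nonpositive, and integration gives $R^{n+2}E\lesssim\varepsilon^2R^2$.
\end{pf}

With $\eta$ fixed, we have $R\approx1/\Gamma$, both for $\lambda>-1$ and for $\lambda=-1$. Thus \eqref{Xdecay} proves \eqref{main-v}.

\section{Optimal decay estimates}

\subsection{Upper bounds in $L^2$ and $L^q$}

Let $K(t,s):=\exp(-\int_s^tb)$ and $g(t):=\int_0^tK(t,s)\,ds$.

\begin{lemma}\label{le-K}
For every $\beta\ge0$,
\[
K(t,0)+\int_0^tK(t,s)R(s)^{-\beta}ds\lesssim\frac{R(t)^{-\beta}}{b(t)},\qquad g(t)\ge\frac{1-e^{-\mu t}}{b(t)}.
\]
\end{lemma}

\begin{pf}
The term $K(t,0)$ and the integral over $[0,t/2]$ add up to at most $(1+t)e^{-\mu t/2}$, while $bR^\beta$ grows at most polynomially. For $s\in[t/2,t]$ we have $b(s)\ge b(t)/2$, and $R(s)^2\ge R(t)^2/2$ because $R^2$ is increasing and concave. So the integral over $[t/2,t]$ is at most $CR(t)^{-\beta}/b(t)$. The bound on $g$ follows from $K(t,s)\ge e^{-b(t)(t-s)}$.
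\end{pf}

\begin{pf}[Proof of Theorem \ref{th1}]
Only \eqref{main-u} is left. The second equation of \eqref{sym} gives
\[
\bu(t)=K(t,0)\bu_0+\int_0^tK(t,s)(Q_2-\nabla v)(s)\,ds.
\]
For $k\le N-1$, \eqref{Q} and \eqref{Xdecay} imply
\[
\|\nabla^k(Q_2-\nabla v)\|\lesssim R^{-k}Y\le R^{-k-1}X\lesssim\varepsilon R^{-\frac n2-k-1}.
\]
Applying Lemma \ref{le-K} for each $k$, we conclude that
\begin{equation}\label{udecay}
\|\bu(t)\|_{N-1}\lesssim\varepsilon\,b(t)^{-1}R(t)^{-\frac n2-1}.
\end{equation}
This is \eqref{main-u}.
\end{pf}

The bounds \eqref{Lq-v} and \eqref{Lq-u} follow by inserting \eqref{Xdecay} and \eqref{udecay} into \eqref{sob}, with $\ell=N$ and $\ell=N-1$ respectively.

\subsection{Lower bounds}

\begin{pf}[Proof of Theorem \ref{th2}]
It remains to prove \eqref{lower}. Assume $M\ne0$. In this proof, constants may depend on the data, and $R,b,g$ without an argument are evaluated at time $t$.

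{\it Step 1: the density at small frequencies.} Let $y,f$ be as in \eqref{ydef}, with $0<|\xi|\le a$. From \eqref{osc},
\begin{equation}\label{yprime}
y'(t)=K(t,0)y'(0)+|\xi|^2\int_0^tK(t,s)(f-y)(s)\,ds.
\end{equation}
Since $y$ and $f$ are uniformly bounded, Lemma \ref{le-K} gives $|y'(s)|\lesssim|\xi|e^{-\mu s}+|\xi|^2/b(s)$. Integrating,
\[
|y(s)-y(0)|\lesssim|\xi|+|\xi|^2R(t)^2,\qquad0\le s\le t.
\]
Now $y(0)=\hat\sigma(0,\xi)$ tends to $M$ as $\xi\to0$, because $\sigma(0)\in L^1$. Hence there is $r\in(0,a]$, independent of $t$, such that
\begin{equation}\label{nearM}
|\hat\sigma(s,\xi)-M|\le\frac{|M|}4\qquad\text{for }0\le s\le t,\quad0<R(t)|\xi|\le r.
\end{equation}

{\it Step 2: passage to $v$ and $\bu$.} Let $\frac r2\le R|\xi|\le r$ and $t\ge1$. By \eqref{quad}, \eqref{Xdecay} and \eqref{udecay},
\[
|\hat v-\hat\sigma|\lesssim R^{-n},\qquad|f(s)|\lesssim R(s)^{-n},\qquad|\hat\bu-\hat\bmo|\le\|\sigma\|\|\bu\|\lesssim b^{-1}R^{-n-1}.
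\]
Insert these bounds and \eqref{nearM} into \eqref{yprime}, and recall that $i\xi\cdot\hat\bmo=-y'$. Lemma \ref{le-K} gives
\[
\Big|\frac{i\xi\cdot\hat\bu(t,\xi)}{|\xi|^2g}-M\Big|\le\frac{|M|}4+C\big(bRe^{-\mu t}+R^{-n}\big).
\]
The last term tends to zero as $t\to\infty$. So there is $t_0\ge1$ such that, for $t\ge t_0$ and $\frac r2\le R|\xi|\le r$,
\begin{equation}\label{three}
\hat\sigma,\quad\hat v,\quad\frac{i\xi\cdot\hat\bu}{|\xi|^2g}\quad\text{all lie within distance $\frac{|M|}2$ of $M$.}
\end{equation}

{\it Step 3: testing.} For $\psi\in C_c^\infty(\mathbb R^n)$, Parseval's identity and H\"older's inequality give
\begin{equation}\label{test}
\Big|\int\hat h(\xi)\psi(R\xi)\,d\xi\Big|=R^{-n}\Big|\int h(x)\hat\psi(x/R)\,dx\Big|\le C_\psi R^{-\frac nq}\|h\|_{L^q}.
\end{equation}
Fix a smooth $\chi\ge0$, not identically zero, with compact support in the set where $\frac r2<|\zeta|<r$ and $\zeta_1,\dots,\zeta_n>0$. Then $\xi^\alpha\chi(R\xi)\ge0$. Taking $h=\partial_x^\alpha v$ and $\psi=\chi$ in \eqref{test}, and using \eqref{three}, we obtain
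\[
R^{-\frac nq}\|\partial_x^\alpha v\|_{L^q}\gtrsim\int\xi^\alpha\chi(R\xi)\,d\xi\approx R^{-n-|\alpha|}.
\]
Taking instead $h=\partial_x^\alpha u_j$ and $\psi=\zeta_j\chi(\zeta)$, and summing over the components $u_j$ of $\bu$, we obtain
\[
R^{-\frac nq}\|\partial_x^\alpha\bu\|_{L^q}\gtrsim Rg\int\xi^\alpha|\xi|^2\chi(R\xi)\,d\xi\gtrsim b^{-1}R^{-n-|\alpha|-1}.
\]
Since $R\approx1/\Gamma$, these two inequalities are \eqref{lower}.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}]
Near zero, $v$ and $\sigma$ are smooth functions of each other that vanish at zero. By \eqref{quad} and the composition estimate, smallness of $\rho_0-1$ in $L^1\cap H^N$ is equivalent to smallness of $v_0$, with comparable norms. The same estimate gives $\|\sigma\|_N\lesssim\|v\|_N$, so the upper bounds follow from \eqref{Xdecay} and \eqref{sob}. The lower bound follows from Step 3 above, since \eqref{three} includes $\hat\sigma$.
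\end{pf}

\end{document}
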